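\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\DN}{\Delta_N}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{\sc A Direct Proof that Simplicial Trees are Sequentially Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Faridi's theorem, that facet ideals of simplicial forests are
sequentially Cohen-Macaulay, straight from the definition. A free vertex
exhibits each factor of the dimension filtration as an extension of the
corresponding factors for two colon ideals, and the depth lemma does the
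rest. We also recover the linear quotients of the square-free components of
the dual ideal.
\end{abstract}

The purpose of this paper is to give a short proof of the main result of
Faridi's paper \cite{F3}: over any field, the facet ideal of a simplicial
forest is sequentially Cohen-Macaulay. This property, due to Stanley
\cite{S}, asks for a filtration whose factors are Cohen-Macaulay of increasing
dimension. Simplicial forests, due to Faridi \cite{F1}, are higher dimensional
analogues of graphs without cycles.

The earlier proofs known to us have two stages. An induction on a free vertex
builds an auxiliary structure, and a general theorem then converts that
structure into Stanley's filtration. Faridi builds linear quotients for the
square-free components of the Alexander dual, passes to linear resolutions,
and applies theorems of Eagon and Reiner \cite{ER} and of Duval \cite{D}. Van
Tuyl and Villarreal \cite{VV}, and in greater generality Woodroofe \cite{W},
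build a nonpure shelling and apply Stanley's theorem on shellable complexes;
see also \cite{Z}. Soleyman Jahan and Zheng \cite{SZ} build a pretty clean
filtration, to which a theorem of Herzog and Popescu \cite{HP} applies.

Here we dispense with both the auxiliary structure and the conversion. Sort
the monomials $u$ of the polynomial ring $R$ by the number $\dim R/(I:u)$. If
$xm$ is the only minimal generator of $I$ involving the variable $x$, then
multiplying $u$ by $x$ does not change this number unless $m$ divides $u$.
That observation lets the induction run on the factors of the filtration
themselves. The only outside facts we need are the depth lemma and the formula
for the dimension of a Stanley-Reisner ring.

Several ingredients are borrowed, although we prove what we use. Induction on
a free vertex goes back to \cite{F3}, and Lemma~\ref{free} is a form of
\cite[Lemma~4.5]{F2}. The filtration is Schenzel's dimension filtration
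\cite{Sc}. Trading a variable of $m$ for $x$ is the exchange in
\cite[Lemma~5.1]{W}, which shows that $m$ is a shedding face. Our contribution
is the exact sequence of Proposition~\ref{sequence} and the shortcut it
provides. Its nearest relative that we know is the result of Jafari and Yazdan
Pour \cite{JY} that a complex is sequentially Cohen-Macaulay when the link and
the deletion of a shedding vertex are.

Section~\ref{s:basic} fixes terminology, Section~\ref{s:trees} finds the free
vertex, and Section~\ref{s:layers} gives the exact sequence. The theorem
follows in one paragraph in Section~\ref{s:main}. Section~\ref{s:lq}, which is
not needed for it, recovers the combinatorial conclusions of \cite{F3}.

\section{Basic Definitions}\label{s:basic}

Throughout, $k$ is a field, $V=\{x_1,\ldots,x_n\}$ and $R=k[V]$. We identify a
subset of $V$ with the product of its elements. Simplicial complexes have their
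vertices in $V$, and $\tuple{F_1,\ldots,F_q}$ is the complex whose facets
(maximal faces) are the nonempty sets $F_1,\ldots,F_q$.

\begin{definition}[facet ideal]
For $\D=\tuple{F_1,\ldots,F_q}$, the \emph{facet ideal} is
$\F(\D)=(F_1,\ldots,F_q)\subseteq R$.
\end{definition}

\begin{definition}[sequentially Cohen-Macaulay, \cite{S}]\label{scm}
A homogeneous ideal $I\subsetneq R$ is \emph{sequentially Cohen-Macaulay} if
there are homogeneous ideals
$I=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_r=R$ such that the modules
$I_i/I_{i-1}$ are Cohen-Macaulay and their Krull dimensions increase strictly
with $i$.
\end{definition}

We give the zero module dimension $-1$, and we use two textbook facts.

\begin{enumerate}
\item[(A)] If $J$ is a proper square-free monomial ideal, then $\dim R/J$ is
the largest cardinality of a set $W\subseteq V$ with $W\notin J$
(\cite[Theorem~5.1.4]{BH}).

\item[(B)] In a short exact sequence of finitely generated graded $R$-modules,
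if each outer term is zero or Cohen-Macaulay of dimension $j$, then so is the
middle term. Indeed, its dimension is at most $j$, and its depth is at least
$j$ by the depth lemma (\cite[Proposition~1.2.9]{BH}).
\end{enumerate}

\section{Simplicial Trees}\label{s:trees}

\begin{definition}[leaf, forest, tree, \cite{F1}]
A facet $F$ of $\D$ is a \emph{leaf} if there is no other facet, or if there
is a facet $G\neq F$ with $F\cap H\subseteq G$ for all facets $H\neq F$. We
call $\D$ a \emph{forest} if every nonempty set of its facets generates a
complex with a leaf. A \emph{tree} is a connected forest.
\end{definition}

\begin{definition}[colon ideal of a complex]
A \emph{colon ideal of} $\D$ is an ideal $\F(\D):v$, where $v$ is a monomial
outside $\F(\D)$.
\end{definition}

These are proper square-free monomial ideals, and $\F(\D)$ is one of them.
Below, the zero ideal counts as being generated by variables.

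\begin{lemma}[A free vertex]\label{free}
Let $I$ be a colon ideal of a forest $\D$, not generated by variables. Then
$I$ has a minimal generator $xm$, where $m\neq1$ and the variable $x$ divides
no other minimal generator. Both $I:x$ and $I:m$ are colon ideals of $\D$ that
strictly contain $I$.
\end{lemma}

\begin{proof}
Let $I=\F(\D):v$, and let $U$ be the set of variables dividing $v$. The
minimal generators of $I$ of degree at least two can be listed as
$F_1\setminus U,\ldots,F_r\setminus U$, where the $F_i$ are facets of $\D$ and
$F_1$ is a leaf of $\tuple{F_1,\ldots,F_r}$. If $r=1$, take any
$x\in F_1\setminus U$. If $r>1$, we may assume that $F_1\cap F_i\subseteq F_2$
for all $i\geq2$. By minimality some $x\in F_1\setminus U$ lies outside $F_2$,
and hence outside all of $F_2,\ldots,F_r$.

Write $F_1\setminus U=xm$. By minimality again, neither $x$ nor $m$ is in $I$.
So $x$ divides no generator of degree one either. The last statement also
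follows, since $m\in I:x$ and $x\in I:m$.
\end{proof}

\section{The layers of a square-free monomial ideal}\label{s:layers}

Let $I$ be a square-free monomial ideal. For a monomial $u$, put
$$d_I(u)=\dim R/(I:u).$$
This is $-1$ if $u\in I$. Otherwise, by (A), it is the largest cardinality of a
set $W\subseteq V$ with $uW\notin I$. For every monomial $v$ we have
\begin{equation}\label{colon}
d_{I:v}(u)=d_I(vu)\leq d_I(u).
\end{equation}
Hence the monomials with $d_I(u)\leq j$ span an ideal $D_j(I)$, and
\begin{equation}\label{filtration}
I=D_{-1}(I)\subseteq D_0(I)\subseteq\cdots\subseteq D_n(I)=R.
\end{equation}

\begin{definition}[layer]
For $0\leq j\leq n$, the $j$-th \emph{layer} of $I$ is the module
$L_j(I)=D_j(I)/D_{j-1}(I)$. The monomials $u$ with $d_I(u)=j$ form a $k$-basis
of it.
\end{definition}

\begin{proposition}[The exact sequence of layers]\label{sequence}
Let $I$ be a square-free monomial ideal, and suppose that $xm$ is its only
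minimal generator divisible by the variable $x$. Then for $0\leq j\leq n$
there is an exact sequence of graded modules
$$0\longrightarrow L_j(I:m)(-\deg m)\stackrel{\cdot m}{\longrightarrow}
L_j(I)\longrightarrow L_j(I:x)\longrightarrow0.$$
\end{proposition}

\begin{proof}
We claim that for every monomial $u$,
\begin{equation}\label{key}
d_{I:x}(u)=\begin{cases}-1&\text{if } m\mid u,\\
d_I(u)&\text{if } m\nmid u.\end{cases}
\end{equation}
This is clear if $m\mid u$ or $u\in I$. Otherwise, take a variable $y$ that
divides $m$ but not $u$, and a largest set $W$ with $uW\notin I$. We may assume
that $x\in W$. For if not, replace $W$ by $(W\setminus\{y\})\cup\{x\}$: this
set is no smaller, and $uW$ stays outside $I$ because the only minimal
generator involving $x$ also involves $y$. Now $xuW\notin I$, as $I$ is
square-free. So $d_I(xu)\geq|W|=d_I(u)$, and (\ref{colon}) gives the claim.

By (\ref{colon}), multiplication by $m$ and the identity of $R$ induce the two
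maps in the sequence, and the first takes the basis of $L_j(I:m)$ bijectively
to the basis monomials of $L_j(I)$ that are divisible by $m$. By (\ref{key}),
the second kills these monomials and takes the remaining ones bijectively to
the basis of $L_j(I:x)$.
\end{proof}

\begin{example}
Let $I=(x_1x_2,\,x_2x_3,\,x_3x_4,\,x_3x_5)$ and $n=5$. Then $D_1(I)=I$,
$D_2(I)=(x_1x_2,x_3)$ and $D_3(I)=R$. With $x=x_1$, $m=x_2$ and $j=3$, the
sequence reads
$$0\longrightarrow \big(R/(x_1,x_3)\big)(-1)
\stackrel{\cdot x_2}{\longrightarrow}R/(x_1x_2,x_3)
\longrightarrow R/(x_2,x_3)\longrightarrow0.$$
\end{example}

\section{Forests are Sequentially Cohen-Macaulay}\label{s:main}

\begin{theorem}\label{layers}
If $I$ is a colon ideal of a forest $\D$, then each layer $L_j(I)$ is zero or
Cohen-Macaulay of dimension $j$.
\end{theorem}

\begin{proof}
By Noetherian induction, assume the statement for all colon ideals of $\D$
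that strictly contain $I$. If $I$ is generated by variables, then $I:u=I$ for
every monomial $u\notin I$. So the only nonzero layer is the polynomial ring
$R/I$, which occurs at $j=\dim R/I$. Otherwise, take $x$ and $m$ from
Lemma~\ref{free}. The statement holds for $I:m$ and $I:x$, and therefore for
$I$, by Proposition~\ref{sequence} and (B).
\end{proof}

Take $I=\F(\D)$ and drop the repeated terms of (\ref{filtration}). What remains
is the chain required in Definition~\ref{scm}, so Faridi's theorem is proved.

\begin{corollary}[{\cite[Corollary~5.6]{F3}}]\label{main}
Over any field, $\F(\D)$ is sequentially Cohen-Macaulay for every simplicial
tree or forest $\D$.
\end{corollary}

\section{Linear quotients and shellability}\label{s:lq}

On the way to Corollary~\ref{main}, Faridi obtains an ordering of the covers
of each size. We did not need it, but it too follows quickly from
Lemma~\ref{free}. The argument is the familiar concatenation of two shellings,
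as in \cite{F3}, \cite{VV} and \cite[Lemma~3.4]{W}.

\begin{definition}[cover, nonface complex, dual ideal]
A \emph{cover} of $\D$ is a subset of $V$ that meets every facet, and $\D$ is
\emph{unmixed} if its minimal covers have equal size. The complements of the
covers are the sets $W\subseteq V$ with $W\notin\F(\D)$; they form the
\emph{nonface complex} $\DN$. The covers generate the \emph{dual ideal}
$\F(\D)^\vee$, and those of size $i$ generate its \emph{square-free component}
$\F(\D)^\vee_{[i]}$.
\end{definition}

\begin{definition}[shelling, linear quotients]
A \emph{shelling} of a family of sets of equal size is an ordering such that,
whenever $A$ precedes $B$, some $C$ preceding $B$ has $B\setminus C=\{y\}$ with
$y\notin A$. A monomial ideal has \emph{linear quotients} if its minimal
generators can be ordered as $M_1,\ldots,M_q$ so that each
$(M_1,\ldots,M_{s-1}):M_s$ is generated by variables.
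\end{definition}

The ideal $(V\setminus A):(V\setminus B)$ is generated by the monomial
$B\setminus A$. So a shelling of a family gives linear quotients for the ideal
generated by the complements of its members.

Let $I$ be a colon ideal of a forest, and let $X\subseteq V$ contain all
variables occurring in the minimal generators of $I$. Let $S(I,X,j)$ be the
possibly empty family of $j$-element subsets of $X$ that are not in $I$. We
show by Noetherian induction on $I$ that all these families have shellings.

If $I$ is generated by variables, the family consists of all $j$-element
subsets of some set. Let $A$ precede $B$ when the first variable $z$ of their
symmetric difference lies in $A$. Then $C=(B\setminus\{y\})\cup\{z\}$ works for
any $y\in B\setminus A$.

Otherwise take $x$ and $m$ from Lemma~\ref{free}, so that $I:x=I+(m)$. The
members not containing $m$ form the family $S(I:x,X,j)$. The others are the
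sets $m\cup W$ with $W\in S(I:m,X\setminus m,j-|m|)$. Both groups have
shellings by induction, and we list the first group before the second. It
remains to consider $A$ in the first group and $B$ in the second. Choose
$y\in m\setminus A$. We have $x\notin B$, because $B\notin I$, and also
$B\setminus\{y\}\notin I+(m)=I:x$. So $C=(B\setminus\{y\})\cup\{x\}$ belongs to
the first group, as required.

The case of $S(\F(\D),V,n-i)$ gives the following.

\begin{theorem}[{\cite[Theorem~5.4]{F3}}]
For a forest $\D$, every nonzero component $\F(\D)^\vee_{[i]}$ has linear
quotients.
\end{theorem}

An ideal with linear quotients that is generated in one degree has a linear
resolution \cite{HT}. Thus all square-free components of $\F(\D)^\vee$ have
linear resolutions, which is the componentwise linearity of
\cite[Corollary~5.5]{F3}. We end with the unmixed case.

\begin{corollary}[{\cite[Corollaries~5.8 and~5.9]{F3}}]
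A forest $\D$ is unmixed if and only if $R/\F(\D)$ is Cohen-Macaulay, and in
that case $\DN$ is shellable.
\end{corollary}

\begin{proof}
Let $I=\F(\D)$. If $R/I$ is Cohen-Macaulay, the minimal primes of $I$ have
equal height, so $\D$ is unmixed. If $\D$ is unmixed, all facets of $\DN$ have
the same size $j$. Then $d_I(u)=j$ for every monomial $u\notin I$, so
$R/I=L_j(I)$ is Cohen-Macaulay by Theorem~\ref{layers}. The facets of $\DN$
form the family $S(I,V,j)$, which has a shelling.
\end{proof}

\begin{thebibliography}{1234}

\bibitem[BH]{BH} Bruns, W., Herzog, J. \emph{Cohen-Macaulay rings}, Cambridge
Studies in Advanced Mathematics 39, revised edition, 1998.

\bibitem[D]{D} Duval, A.M. \emph{Algebraic shifting and sequentially
Cohen-Macaulay simplicial complexes}, Electron. J. Combin. 3 (1996), Research
Paper 21.

\bibitem[ER]{ER} Eagon, J.A., Reiner, V. \emph{Resolutions of Stanley-Reisner
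rings and Alexander duality}, J. Pure Appl. Algebra 130 (1998), 265--275.

\bibitem[F1]{F1} Faridi, S. \emph{The facet ideal of a simplicial complex},
Manuscripta Math. 109 (2002), 159--174.

\bibitem[F2]{F2} Faridi, S. \emph{Cohen-Macaulay properties of square-free
monomial ideals}, J. Combin. Theory Ser. A 109 (2005), 299--329.

\bibitem[F3]{F3} Faridi, S. \emph{Simplicial trees are sequentially
Cohen-Macaulay}, J. Pure Appl. Algebra 190 (2004), 121--136;
arXiv:math/0308264.

\bibitem[HP]{HP} Herzog, J., Popescu, D. \emph{Finite filtrations of modules
and shellable multicomplexes}, Manuscripta Math. 121 (2006), 385--410.

\bibitem[HT]{HT} Herzog, J., Takayama, Y. \emph{Resolutions by mapping cones},
Homology Homotopy Appl. 4 (2002), 277--294.

\bibitem[JY]{JY} Jafari, R., Yazdan Pour, A.A. \emph{Shedding vertices and
Ass-decomposable monomial ideals}, arXiv:2111.10851.

\bibitem[S]{S} Stanley, R.P. \emph{Combinatorics and commutative algebra},
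second edition, Progress in Mathematics 41, Birkh\"auser, 1996.

\bibitem[Sc]{Sc} Schenzel, P. \emph{On the dimension filtration and
Cohen-Macaulay filtered modules}, Lecture Notes in Pure and Appl. Math. 206,
Dekker, 1999, 245--264.

\bibitem[SZ]{SZ} Soleyman Jahan, A., Zheng, X. \emph{Pretty clean monomial
ideals and linear quotients}, arXiv:0707.2914.

\bibitem[VV]{VV} Van Tuyl, A., Villarreal, R.H. \emph{Shellable graphs and
sequentially Cohen-Macaulay bipartite graphs}, J. Combin. Theory Ser. A 115
(2008), 799--814.

\bibitem[W]{W} Woodroofe, R. \emph{Chordal and sequentially Cohen-Macaulay
clutters}, Electron. J. Combin. 18 (2011), Paper 208.

\bibitem[Z]{Z} Zhu, G. \emph{Shellability of simplicial complexes and
simplicial complexes with the free vertex property}, Turkish J. Math. 40
(2016), 181--190.

\end{thebibliography}
\end{document}
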